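\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vt}{\mathbin{\overline\otimes}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The Mackey topology for a von Neumann subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A problem going back to Aarnes (1968) asks whether the Mackey topology of a von Neumann algebra $M$ induces the Mackey topology on a von Neumann subalgebra $N$. We determine all inclusions for which it does: they are those admitting a normal completely positive map from $M$ into the continuous core of $N$ that fixes $N$ pointwise. For semifinite $N$ this means that $N$ is the range of a normal conditional expectation, while for $N$ of type III the condition is strictly weaker. In particular, the answer is positive for all subalgebras of $M$ exactly when $M$ is finite. We also prove that the Ocneanu ultrapower of $N$ is naturally contained in that of $M$ if and only if there is a faithful map of the same kind.
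\end{abstract}
\maketitle

\section{Introduction}

Let $N$ be a von Neumann subalgebra of a von Neumann algebra $M$. The weak$^*$, $\sigma$-strong and $\sigma$-strong$^*$ topologies of $M$ restrict to the corresponding topologies of $N$. Whether the same is true of the Mackey topology $\tau(M,M_*)$ is a problem that goes back to J.~F.~Aarnes \cite{Aarnes}. In terms of preduals, one asks whether the members of a weakly compact set of normal functionals on $N$ can be extended to $M$ so that the extensions again lie in a weakly compact set.

On bounded sets there is no difficulty, because there the Mackey topology agrees with the $\sigma$-strong$^*$ topology by a theorem of C.~Akemann \cite{Akemann}. The answer is also plainly positive when there is a normal conditional expectation of $M$ onto $N$. In their study of the order topology, E.~Chetcuti, J.~Hamhalter and H.~Weber \cite{CHW} identified $\tau(M,M_*)$ with a mixed topology and suggested that this might help with Aarnes' problem. We solve the problem here for arbitrary inclusions, with no assumption of separability or $\sigma$-finiteness.

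Although the question belongs to the theory of locally convex spaces, its answer involves modular theory. Let $c(N)\supseteq N$ be the continuous core of $N$, that is, its crossed product by a modular automorphism group. We prove that $\tau(M,M_*)|N=\tau(N,N_*)$ if and only if the inclusion of $N$ in $c(N)$ extends to a normal completely positive map from $M$ into $c(N)$ (Theorem~\ref{main}). We call such a map a \emph{core expectation}.

When $N$ is semifinite it follows that the two topologies coincide if and only if there is a normal conditional expectation of $M$ onto $N$. So they already differ for $L^\infty[0,1]\subseteq B(L^2[0,1])$. On the other hand, they coincide for every type III algebra inside its own core, where no normal conditional expectation exists. Three further characterizations follow. An arbitrary subalgebra is the range of a normal conditional expectation if and only if the topologies coincide after tensoring with a type $\mathrm{III}_1$ factor. The topologies coincide for all subalgebras of $M$ if and only if $M$ is finite. They coincide for all algebras containing $N$ if and only if $N$ is atomic.

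We then turn to ultrapowers. A faithful normal conditional expectation is the usual hypothesis under which the Ocneanu ultrapower of $N$ is regarded as a subalgebra of that of $M$ (see for instance \cite[Section~1.6]{Marrakchi}). We show that the necessary and sufficient hypothesis is the existence of a faithful core expectation (Theorem~\ref{ultra}).

The main difficulty is to produce a map into the core from purely topological information. We use a convex minimization problem, of the kind defining Moreau's proximal maps \cite{Moreau}, to obtain a curve in $L^2(M)$ satisfying a Lipschitz inequality for commutators. This curve can be integrated against a spectral measure in $c(N)$. If the resulting map is zero, a martingale argument gives bounded elements of $N$ that obstruct the extension of weakly compact sets.

Several of these steps have precedents. That a commutator inequality forces a functional calculus is familiar from the work of Johnson and Williams \cite{JW}. The passage from finite families of operators to single ones is a theme of the work on Connes' bicentralizer problem; see in particular \cite{Marrakchi} and \cite{OAIb}. That problem was recently solved by Houdayer and Marrakchi \cite{HM}, and its relative version, for inclusions with expectation, in \cite{OAIa} and \cite{Zhou}. The last paper also uses normal completely positive maps into a larger algebra (there a Poisson boundary) in place of expectations. Our proofs do not depend on these results.

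Section~2 contains the facts on the core and on weak compactness that we need. The construction of maps into the core is carried out in Section~3. Aarnes' problem is solved in Section~4, and Section~5 is devoted to ultrapowers.

\section{Preliminary results}

Throughout, $M$ is a von Neumann algebra, $M^1$ is its unit ball, and $N$ is a von Neumann subalgebra containing the unit of $M$. The last assumption is harmless: if the unit of $N$ is $e$, one may replace $M$ by $eMe$, since $x\mapsto exe$ is Mackey continuous. Conditional expectations are not assumed to be faithful. Our general reference is \cite{Takesaki}.

\subsection{The standard form and the core}
Let $L^2(M)$ be the standard form of $M$, with conjugation $J$ and self-dual cone $L^2(M)^+$ \cite{HaagerupSF}. It is an $M$-bimodule, with $\zeta x=Jx^*J\zeta$, and the cone is invariant under the maps $\zeta\mapsto x\zeta x^*$. For a projection $e$ we identify $L^2(eMe)$ with $eL^2(M)e$. We write $\omega_{\alpha,\beta}(x)=\ip{x\alpha}{\beta}$ and $\omega_\alpha=\omega_{\alpha,\alpha}$. Every $f\in M_*$ is of the form $\omega_{\alpha,\beta}$ with $\|\alpha\|^2=\|\beta\|^2=\|f\|$. Every $\psi\in M_*^+$ equals $\omega_{\xi_\psi}$ for a unique $\xi_\psi\in L^2(M)^+$, and $\|\xi_\psi-\xi_\chi\|^2\le\|\psi-\chi\|$.

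For $\eta\in L^2(M)^+$ and $x\in M$ put
\[
q_\eta(x):=\ip{x\eta x^*}{\eta}=\ip{x\eta}{\eta x}\ge0 .
\]
Thus the sesquilinear form $(x,y)\mapsto\ip{x\eta}{\eta y}$ is positive, and $q_\eta^{1/2}$ is a Hilbert seminorm. Clearly
\begin{equation}\label{q1}
q_\eta(x^*)=q_\eta(x)\le\|x\eta\|\,\|x^*\eta\| .
\end{equation}
Since $q_\eta(axb)=\ip{x(b\eta b^*)x^*}{a^*\eta a}$, self-duality of the cone gives
\begin{equation}\label{q2}
q_\eta(axb)\le q_\zeta(x)\qquad\text{whenever }\zeta\ge a^*\eta a\text{ and }\zeta\ge b\eta b^* .
\end{equation}
In particular, for finitely many pairs $(a,b)$ one can use the same $\zeta$. If $\|\eta\|=1$ and $0\le\rho\le R\omega_\eta$, then $\rho(x)=\ip{x\eta}{\eta b}$ for some $b\in M$ with $\|b\|\le R$. Hence in this case
\begin{equation}\label{q3}
|\rho(x)|\le R\,q_\eta(x)^{1/2}\qquad(x\in M).
\end{equation}
For $\xi\in L^2(N)^+$ the form $q_\xi$ on $N$ is defined in the same way, using $L^2(N)$.

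The \emph{core} of $N$ is $c(N)=N\rtimes_{\sigma^\chi}\R$, where $\chi$ is a faithful normal semifinite weight. Up to an isomorphism fixing $N$ pointwise, it does not depend on $\chi$. Suitable choices of $\chi$ show that $e\,c(N)e=c(eNe)$ for every projection $e\in N$, and that $c(N)=N\vt L^\infty(\R)$ when $N$ is semifinite. The dual action $\theta$ has fixed point algebra $N$, and $c(N)$ carries a canonical faithful normal semifinite trace $\Tr$.

For $\rho\in N_*^+$ let $h_\rho$ be the density of the dual weight of $\rho$ with respect to $\Tr$. The map $\rho\mapsto h_\rho$ preserves order, and
\begin{equation}\label{HS}
\Tr\bigl(1_{(t,\infty)}(h_\rho)\,x\bigr)=t^{-1}\rho(x)\qquad(x\in N,\ t>0);
\end{equation}
see \cite{HaagerupLp} and \cite[Section~3]{HS}. (Indeed, the integral of $h_\rho^{-1}1_{(t,\infty)}(h_\rho)$ over the dual action is $t^{-1}$ times the support of $\rho$.)

Suppose that $N$ has a faithful normal state, with modular operator $\Delta$. On $L^2(N)\otimes L^2((0,\infty),dt/t)$ consider the injective positive self-adjoint operator
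\begin{equation}\label{g}
g=\int^\oplus t\Delta^{-1/2}\,\frac{dt}{t}.
\end{equation}
Then $g^{-2ir}=\Delta^{ir}\otimes t^{-2ir}$, and the second factor is a copy of the regular representation of $\R$. So $c(N)$ can be realized as the von Neumann algebra generated by $N=N\otimes1$ and the spectral projections of $g$.

\subsection{Weakly compact sets in the predual}
A normal state $\psi$ \emph{controls} a set $K\subseteq M_*$ if for every $\varepsilon>0$ there is $\delta>0$ such that $|f(x)|\le\varepsilon$ whenever $f\in K$, $x\in M^1$ and $\psi(x^*x+xx^*)\le\delta$. Akemann's criterion says that a bounded subset of $M_*$ is relatively weakly compact if and only if some normal state controls it (\cite{Akemann}, \cite[Theorem~III.5.4]{Takesaki}).

\begin{lem}\label{decomp}
Let $K$ be a subset of the unit ball of $M_*$ controlled by $\psi$, and let $\varepsilon>0$. There is $R>0$ such that every $f\in K$ can be written as
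\[
f=\omega_{\alpha,\beta}+2\omega_{\alpha',\beta'}+f_0,
\]
where the four vectors have norm at most $1$, $\omega_\alpha\le R\psi$, $\omega_{\beta'}\le R\psi$ and $\|f_0\|\le\varepsilon$.
\end{lem}
\begin{proof}
Write $f=\omega_{\mu,\nu}$ with $\|\mu\|,\|\nu\|\le1$ and put $\chi=\psi+R^{-1}(\omega_\mu+\omega_\nu)$. Since $\psi\le\chi$, the map $\xi_\chi y\mapsto\xi_\psi y$ $(y\in M)$ is contractive. Hence there is $a\in M^1$ with $a\xi_\chi=\xi_\psi$. Then
\[
\omega_{a\mu}+\omega_{a\nu}\le R\chi(a^*\,\cdot\,a)=R\psi .
\]
The contraction $b=(1-a)/2$ satisfies
\[
\psi(b^*b)\le\chi(b^*b)=\tfrac14\|\xi_\chi-\xi_\psi\|^2\le\tfrac1{2R},
\]
and $f=\omega_{a\mu,\nu}+2\omega_{b\mu,a\nu}+4f(b^*\,\cdot\,b)$. For $x\in M^1$ and $y=b^*xb$ we have $\psi(y^*y+yy^*)\le1/R$. So the last term has norm at most $\varepsilon$ when $R$ is large, uniformly in $f\in K$.
\end{proof}

We call $N$ a \emph{Mackey subalgebra} of $M$ if $\tau(M,M_*)|N=\tau(N,N_*)$. For $L\subseteq M_*$ write $L|N=\{f|N:f\in L\}$. A \emph{lift} of $K\subseteq N_*$ is a relatively weakly compact set $L\subseteq M_*$ with $K\subseteq L|N$.

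\begin{lem}\label{lift}
$N$ is a Mackey subalgebra of $M$ if and only if every relatively weakly compact subset of $N_*$ has a lift. In that case there is a constant $C$ such that every relatively weakly compact subset of the unit ball of $N_*$ has a lift bounded by $C$.
\end{lem}
\begin{proof}
The topology $\tau(M,M_*)|N$ is that of uniform convergence on the sets $L|N$, with $L$ absolutely convex and weakly compact. These sets are themselves absolutely convex and weakly compact. The first assertion therefore follows from the bipolar theorem and Krein's theorem on closed convex hulls.

If there were no constant $C$, we could find relatively weakly compact subsets $K_n$ of the unit ball such that $K_n$ has no lift bounded by $n^2$. The set $\bigcup_n n^{-1}K_n$ is relatively weakly compact, so it has a lift $L$. Then $nL$ is a lift of $K_n$, which is a contradiction for large $n$.
\end{proof}

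\subsection{Core maps}
A \emph{core map} for $N\subseteq M$ is a normal completely positive $N$-bimodule map $\Psi\colon M\to c(N)$. A \emph{core expectation} is a unital core map. By the multiplicative domain theorem, the core expectations are exactly the normal completely positive maps $M\to c(N)$ that fix $N$ pointwise. Normal conditional expectations are the core expectations with values in $N$.

If $\Psi$ is a core map, then $\Psi(1)\in N'\cap c(N)$. Moreover $\theta_s\circ\Psi$ and $d^*\Psi(\cdot)d$ are core maps for $s\in\R$ and $d\in N'\cap c(N)$.

\begin{lem}\label{patch}
Suppose that $N\subseteq M$ has no core expectation. Then $N$ has a nonzero central projection $z$ such that, for every nonzero projection $e\le z$ in $N$, the only core map for $eNe\subseteq eMe$ is zero.
\end{lem}
\begin{proof}
Choose a maximal family of core maps whose values at $1$ are pairwise orthogonal nonzero projections. Its sum $\Phi$ is a core map, and $p=\Phi(1)$ is a projection. By hypothesis $z:=1-p\ne0$.

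For every core map $\Psi$ the element $b=z\Psi(1)z$ is zero. Otherwise, taking $d=b^{-1/2}1_{[\varepsilon,\infty)}(b)$ with $\varepsilon$ small, we could add $d\Psi(\cdot)d$ to the family. Applying this to $\theta_s\circ\Phi$ we get $\theta_s(p)\le p$ for all $s\in\R$. Hence $p$ is fixed by $\theta$, and so $z$ is a central projection of $N$. Every core map $\Psi$ now satisfies $\Psi(z)=z\Psi(1)z=0$.

Let $0\neq e\le z$ and let $\Psi_0\colon eMe\to e\,c(N)e$ be a core map. Choose partial isometries $v_i\in N$, one of which is $e$, such that $v_i^*v_i\le e$ and the projections $v_iv_i^*$ are pairwise orthogonal with sum the central support of $e$ in $N$. Let $v$ be the row $(v_i)$ and put
\[
\Psi(m)=v\,(\Psi_0\otimes\id)(v^*mv)\,v^*\qquad(m\in M).
\]
For $x\in N$ we have $v^*x=(v^*xv)v^*$ and $xv=v(v^*xv)$. Thus $\Psi$ is a core map. Consequently $\Psi_0(e)=\Psi(e)\le\Psi(z)=0$, and $\Psi_0=0$.
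\end{proof}

\section{Vectors satisfying a commutator inequality}

In this section $N$ has a faithful normal state $\varphi$. We write $\xi=\xi_\varphi\in L^2(N)^+$, and $\Delta$ is the modular operator, so that $\Delta^{1/2}x\xi=\xi x$ for $x\in N$. We shall show that, in the absence of core maps, $q_\xi$ cannot be controlled on the unit ball of $N$ by any of the forms $q_\eta$ coming from $M$. The first step is a way of constructing core maps.

\begin{prop}\label{curve}
Let $(\eta_t)_{t\ge0}$ be vectors in $L^2(M)$, not all zero, such that $\eta_0=0$ and
\begin{equation}\label{comm}
\|x\eta_t-\eta_sx\|\le\|t\,x\xi-s\,\xi x\|\qquad(x\in N,\ s,t\ge0).
\end{equation}
Then $N\subseteq M$ has a nonzero core map.
\end{prop}
\begin{proof}
The cases $s=0$ and $t=0$ of \eqref{comm} show that, for $s,t>0$, the formulas
\[
V_t(x\xi)=t^{-1}x\eta_t,\qquad W_s(\xi x)=s^{-1}\eta_sx\qquad(x\in N)
\]
define contractions from $L^2(N)$ to $L^2(M)$. The operator $V_t$ intertwines the left actions of $N$, and $W_s$ intertwines the right actions. For $m\in M$ the operator $W_s^*mW_{s'}$ therefore commutes with the right action of $N$, so
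\begin{equation}\label{inN}
W_s^*mW_{s'}\in N .
\end{equation}
Taking $x=1$ in \eqref{comm} shows that $t\mapsto\eta_t$ is continuous. Hence $t\mapsto V_t$ is strongly continuous and $V=\int^\oplus V_t\,dt/t$ is a nonzero contraction. The map
\[
\Psi(m)=V^*(m\otimes1)V\qquad(m\in M)
\]
is a nonzero normal completely positive $N$-bimodule map. It remains to prove that its values lie in $c(N)$, realized by means of the operator $g$ of \eqref{g}.

Inequality \eqref{comm} says that
\[
\|tV_t\zeta-sW_s\Delta^{1/2}\zeta\|\le\|t\zeta-s\Delta^{1/2}\zeta\|
\]
for $\zeta\in N\xi$. By closure this holds for all $\zeta$ in the domain of $\Delta^{1/2}$. As $W_s$ is a contraction, we deduce that
\[
\|(V_t-W_s)\zeta\|\le2\|(1-st^{-1}\Delta^{1/2})\zeta\| .
\]
The fibre of $g^{-1}$ at $t$ is $t^{-1}\Delta^{1/2}$. Hence, for $0<s<s'$,
\begin{equation}\label{band}
\bigl\|(V-W_s\otimes1)\,1_{[s,s')}(g)\bigr\|\le2(1-s/s')\le2\log(s'/s).
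\end{equation}

Fix $R>0$ and let $P$ be the spectral projection of $g$ for $[\exp(-R),\exp R)$. For $n\in\N$ put
\[
s_j=\exp(-R+2jR/n),\qquad P_j=1_{[s_j,s_{j+1})}(g),\qquad T_n=\sum_{j=0}^{n-1}(W_{s_j}\otimes1)P_j .
\]
By \eqref{band} and the orthogonality of the $P_j$,
\[
\|(VP-T_n)\zeta\|\le\frac{4R}{n}\sum_{j=0}^{n-1}\|P_j\zeta\|\le\frac{4R}{\sqrt n}\,\|\zeta\|
\]
for every vector $\zeta$. Thus $T_n\to VP$ in norm. By \eqref{inN},
\[
T_n^*(m\otimes1)T_n=\sum_{j,l}P_j\,(W_{s_j}^*mW_{s_l}\otimes1)\,P_l\in c(N).
\]
So $P\Psi(m)P\in c(N)$. Since $P\uparrow1$ as $R\to\infty$, we conclude that $\Psi(m)\in c(N)$.
\end{proof}

Next we obtain vectors satisfying \eqref{comm} from a minimization problem.

\begin{prop}\label{families}
Suppose that the only core map for $N\subseteq M$ is zero. Then for every $\eta\in L^2(M)^+$ and $\delta>0$ there is a finite family $(a_i)$ in $N$ such that $\sum_ia_i^*a_i\le8$ and
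\begin{equation}\label{three}
\sum_ia_ia_i^*\le1,\qquad\sum_iq_\xi(a_i)>\frac12,\qquad\sum_iq_\eta(a_i)<\delta .
\end{equation}
\end{prop}
\begin{proof}
We may assume that $\|\eta\|=1$. Let $B$ be the set of sums $\sum_ia_i^*a_i$ over all finite families satisfying \eqref{three}. It is convex, as one sees by concatenating $(\sqrt\lambda\,a_i)$ and $(\sqrt{1-\lambda}\,a_i')$. Suppose the conclusion fails. Then $B$ misses the open convex set of self-adjoint elements with spectrum in $(-\infty,8)$. By the Hahn--Banach theorem there is a state $\rho$ on $N$, not necessarily normal, such that
\begin{equation}\label{sep}
\rho(b)\ge8\qquad(b\in B).
\end{equation}

Consider the $N$-bimodule $H=L^2(N)\oplus L^2(M)$. Let $J$ be the direct sum of the two conjugations, $H_J$ the real Hilbert space of its fixed vectors, and $\kappa=(\xi,\eta)$. Call a finite family $(a_i)$ in $N$ admissible if $\sum_ia_ia_i^*\le1$, and associate with it the point
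\[
\Bigl(\sum_ia_i\kappa a_i^*,\ \sum_i\rho(a_i^*a_i)\Bigr)\in H_J\times[0,\infty).
\]
The closure $S$ of the set of these points is convex and contains $(0,0)$ and $(\kappa,1)$. For $t\ge0$ put $\alpha_t=(t\xi,0)\in H_J$. The function
\[
F_t(\zeta,r)=\tfrac12\|\alpha_t-\zeta\|^2+r
\]
is convex and continuous, and its sublevel sets in $S$ are bounded. So it attains its minimum on $S$ at some point $(\zeta_t,r_t)$. Write $\zeta_t=(\xi_t,\eta_t)$ and note that $\zeta_0=0$. Differentiating along segments in $S$ gives
\begin{equation}\label{var}
\ip{\alpha_t-\zeta_t}{\zeta-\zeta_t}\le r-r_t\qquad\bigl((\zeta,r)\in S\bigr).
\end{equation}

We claim that $(\eta_t)$ satisfies \eqref{comm}. Fix $s,t\ge0$. In the Hilbert space $M_2(H)$, which is an $M_2(N)$-bimodule, consider
\[
A=\diag(\alpha_s,\alpha_t),\qquad Z=\diag(\zeta_s,\zeta_t).
\]
Let $u=(u_{jl})$ be a unitary in $M_2(N)$. Choose admissible families $(a_i^{(n)})_i$ and $(b_i^{(n)})_i$ whose points converge to $(\zeta_s,r_s)$ and $(\zeta_t,r_t)$, respectively. For $j=1,2$ the concatenation of $(u_{j1}a_i^{(n)})_i$ and $(u_{j2}b_i^{(n)})_i$ is admissible, because $uu^*=1$. The first coordinate of its point converges to the entry $(uZu^*)_{jj}$. Because $u^*u=1$, the sum over $j=1,2$ of the second coordinates converges to $r_s+r_t$.

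Apply \eqref{var} at $s$ to the family with $j=1$, and at $t$ to the family with $j=2$. Adding and passing to the limit, we get
\[
\operatorname{Re}\ip{A-Z}{uZu^*-Z}\le0 .
\]
Let $U$ be the unitary operator $X\mapsto uXu^*$ on $M_2(H)$. Add the last inequality to the corresponding one for $u^*$. Since $2-U-U^*=(1-U)^*(1-U)$, this gives
\[
\operatorname{Re}\ip{(1-U)(A-Z)}{(1-U)Z}\ge0,
\]
and therefore $\|(1-U)Z\|\le\|(1-U)A\|$. Now take
\[
u=\exp(i\lambda Y),\qquad Y=\begin{pmatrix}0&x\\x^*&0\end{pmatrix},\qquad x\in N.
\]
Dividing by $\lambda$ and letting $\lambda\downarrow0$, we obtain $\|YZ-ZY\|\le\|YA-AY\|$. The matrix $YZ-ZY$ has zero diagonal, and its other entries are $x\zeta_t-\zeta_sx$ and $-J(x\zeta_t-\zeta_sx)$. The same holds for $A$. Hence
\[
\|x\zeta_t-\zeta_sx\|\le\|x\alpha_t-\alpha_sx\|=\|t\,x\xi-s\,\xi x\|,
\]
which proves the claim.

By Proposition~\ref{curve} and the hypothesis, $\eta_t=0$ for all $t$. Take $t=4$. Then
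\[
\tfrac12\|4\xi-\xi_4\|^2+r_4\le F_4(\kappa,1)=6 .
\]
So $r_4\le6$ and $\ip{\xi_4}{\xi}\ge4-\sqrt{12}>\frac12$, while $\ip{\eta_4}{\eta}=0$. An admissible family whose point is close enough to $(\zeta_4,r_4)$ therefore satisfies \eqref{three} and $\sum_i\rho(a_i^*a_i)<8$. This contradicts \eqref{sep}.
\end{proof}

We now replace the family by one bounded element. A random sum of the $a_i$ need not have small norm, and truncating it at a fixed level would spoil the estimate for $q_\eta$. We use a product of many small random factors instead. The fourth moment estimate below is the usual one from the proof of the noncommutative Khintchine inequality (cf.\ \cite{HaagerupMusat}). From now on $c_0:=2^{-10}$.

\begin{thm}\label{bounded}
Suppose that the only core map for $N\subseteq M$ is zero. Then for every $\eta\in L^2(M)^+$ and $\delta>0$ there is a self-adjoint $x\in N^1$ such that $q_\xi(x)\ge c_0$ and $q_\eta(x)<\delta$.
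\end{thm}
\begin{proof}
Let $q$ denote $q_\xi$ or any $q_\zeta$ with $\zeta\in L^2(M)^+$. By \eqref{q1} and the parallelogram law,
\begin{equation}\label{reim}
q(a)=q(\operatorname{Re}a)+q(\operatorname{Im}a)\qquad(a\in N).
\end{equation}
Given $\zeta\in L^2(M)^+$ and $\delta'>0$, apply Proposition~\ref{families} to them. Let $(b_i)$ consist of the real and imaginary parts of the resulting family, multiplied by $\sqrt2/3$. Then $\sum_ib_i^2\le1$, $\sum_iq_\xi(b_i)\ge1/9$ and $\sum_iq_\zeta(b_i)<\delta'$. Let $y=\sum_i\epsilon_ib_i$, with independent uniform signs $\epsilon_i$. We have
\[
\E y^4=\Bigl(\sum_ib_i^2\Bigr)^2+\sum_{i<j}(b_ib_j+b_jb_i)^2\le1+2\sum_{i\ne j}b_ib_j^2b_i\le3 .
\]
Thus there is a random self-adjoint element $y$ of $N$, with finitely many values, such that
\begin{equation}\label{y}
\E y=0,\qquad\E y^4\le3,\qquad\E q_\xi(y)\ge\tfrac19,\qquad\E q_\zeta(y)<\delta' .
\end{equation}

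Fix an integer $k\ge144$. To such a $y$ associate
\[
r'=\exp(ik^{-1/2}y)-1-ik^{-1/2}y,\qquad r=r'-\E r',\qquad d=ik^{-1/2}y+r .
\]
The element $r'$ is normal and $|r'|^2\le y^4/(4k^2)$. Since
\[
\E(r^*r)+(\E r')^*(\E r')=\E|r'|^2=\E(rr^*)+(\E r')(\E r')^*,
\]
we get $\E(r^*r)\le k^{-2}$, $\E(rr^*)\le k^{-2}$ and $\|\E r'\|\le k^{-1}$. Moreover $\E d=0$, and $1+d=\exp(ik^{-1/2}y)-\E r'$ has norm at most $1+k^{-1}$.

We may assume that $\|\eta\|=1$. We choose recursively independent random elements $y_1,\dots,y_k$ as in \eqref{y}, with associated $r_j$ and $d_j$, and put
\[
w_0=1,\qquad w_j=(1+d_j)w_{j-1}.
\]
Then $\|w_j\|\le3$ and $\E w_j=1$. In choosing $y_j$ we take $\delta'=1/k$ and $\zeta=\eta+\sum_ww\eta w^*$, where $w$ runs over the finitely many values of $w_{j-1}$. By \eqref{q2},
\[
\E q_\eta(y_jw_{j-1})\le k^{-1}.
\]
By \eqref{q1}, the Cauchy--Schwarz inequality and independence,
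\[
\E q_\eta(r_jw_{j-1})\le\bigl(\E\|r_jw_{j-1}\eta\|^2\;\E\|w_{j-1}^*r_j^*\eta\|^2\bigr)^{1/2}\le9k^{-2},
\]
and similarly $\E q_\xi(r_j)\le k^{-2}$.

The terms of $w_k-1=\sum_jd_jw_{j-1}$ are martingale differences, so $\E q(w_k-1)=\sum_j\E q(d_jw_{j-1})$ for both $q=q_\eta$ and $q=q_\xi$. In the first case this yields
\[
\E q_\eta(w_k-1)\le k\,(2k^{-2}+18k^{-2})=20/k .
\]
In the second case, Jensen's inequality applied to $w_{j-1}$, followed by the triangle inequality, yields
\[
\E q_\xi(w_k-1)\ge\sum_{j=1}^k\E q_\xi(d_j)\ge k\Bigl(\frac1{3\sqrt k}-\frac1k\Bigr)^2\ge\frac1{16}.
\]

Let $x$ be the real or the imaginary part of $(w_k-1)/4$, according to an independent toss of a fair coin. Then $\|x\|\le1$, and \eqref{reim} gives $\E q_\xi(x)\ge2c_0$ and $\E q_\eta(x)\le1/k$. As $q_\xi(x)\le1$, the event $q_\xi(x)\ge c_0$ has probability at least $c_0$. The event $q_\eta(x)\ge\delta$ has probability at most $1/(k\delta)$. If $k>1/(c_0\delta)$, some value of $x$ has the required properties.
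\end{proof}

\section{The restriction of the Mackey topology to $N$}

The inclusion $N\subseteq M$ is again arbitrary. We first turn the existence of lifts into an inequality.

\begin{lem}\label{ineq}
Let $N$ be a Mackey subalgebra of $M$, let $C$ be as in Lemma~\ref{lift}, and let $\varphi_0\in N_*^+$. There is $\eta\in L^2(M)^+$ with the following property. If $(y_n)$ and $(d_n)$ are bounded sequences in $N$ with $q_\eta(y_n^*y_n-d_n)\to0$, and if $0\le\rho_n\le\varphi_0$ and $\rho_n(1)\le1$, then
\[
\limsup_n\rho_n(y_n^*y_n)\le9C^2\sup_n\|d_n\| .
\]
\end{lem}
\begin{proof}
By Akemann's criterion the set
\[
K=\{f\in N_*:\|f\|\le1,\ |f(x)|^2\le\varphi_0(x^*x)\text{ for all }x\in N\}
\]
is relatively weakly compact. So it has a lift $CL$ with $L$ in the unit ball of $M_*$. Let $\psi$ control $L$ and put $\eta=\xi_\psi$.

We may assume that $\rho_n(y_n^*y_n)>0$. By the Cauchy--Schwarz inequality, the functional
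\[
f_n(x)=\rho_n(y_n^*y_n)^{-1/2}\rho_n(|y_n|x)
\]
belongs to $K$. Given $\varepsilon>0$, take $R$ from Lemma~\ref{decomp} for $L$, and decompose an extension of $C^{-1}f_n$ lying in $L$. Using \eqref{q3}, we get
\begin{align*}
\rho_n(y_n^*y_n)^{1/2}=f_n(|y_n|)
&\le C\bigl(\omega_{\alpha_n}(y_n^*y_n)^{1/2}+2\omega_{\beta_n'}(y_n^*y_n)^{1/2}+\varepsilon\|y_n\|\bigr)\\
&\le3C\bigl(\|d_n\|+R\,q_\eta(y_n^*y_n-d_n)^{1/2}\bigr)^{1/2}+C\varepsilon\|y_n\| .
\end{align*}
Let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{thm}\label{main}
For a von Neumann subalgebra $N$ of $M$ the following conditions are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $\tau(M,M_*)|N=\tau(N,N_*)$,
\item every relatively weakly compact subset of $N_*$ has a lift,
\item for every $\varphi\in N_*^+$ the order interval $[0,\varphi]$ has a lift contained in $M_*^+$,
\item there is a normal completely positive map $M\to c(N)$ that fixes $N$ pointwise.
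\end{enumerate}
\end{thm}
\begin{proof}
The equivalence of (i) and (ii) is Lemma~\ref{lift}.

(i)$\Rightarrow$(iv). Suppose that there is no core expectation. Take $z$ from Lemma~\ref{patch} and $C$ from Lemma~\ref{lift}, and fix an integer $k>36C^2/c_0^2$. We choose a nonzero $\sigma$-finite projection $e\le z$ of $N$ and elements $v_1,\dots,v_k\in N$ as follows.
\begin{enumerate}[(a)]
\item If $z$ majorizes no nonzero abelian projection of $N$, then it is a sum of $k$ equivalent projections. We take partial isometries $v_j$ with pairwise orthogonal ranges and $v_j^*v_j=e$.
\item Otherwise we take $e$ abelian and $v_1=\dots=v_k=e$.
\end{enumerate}
Let $\varphi$ be a normal state on $N$ with support $e$, and let $\xi=\xi_\varphi$. Put $\varphi_0=\sum_j\omega_{v_j\xi}$ in case (a), and $\varphi_0=2^{k+1}c_0^{-1}\varphi$ in case (b). Let $\eta$ be the vector given by Lemma~\ref{ineq}.

Theorem~\ref{bounded} applies to $eNe\subseteq eMe$, and $q_\zeta(x)=q_{e\zeta e}(x)$ for $x\in eNe$ and $\zeta\in L^2(M)^+$. Fix $n\in\N$. By that theorem and \eqref{q2}, we can choose successively self-adjoint contractions $x_1,\dots,x_k\in eNe$ such that
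\[
q_\xi(x_j)\ge c_0,\qquad q_\eta(v_ix_ix_jv_j^*)\le1/n\quad(i<j).
\]
By \eqref{q1} the second inequality also holds for $i>j$. For any signs $\sigma_1,\dots,\sigma_k$, the elements
\[
y=\sum_j\sigma_jx_jv_j^*,\qquad d=\sum_jv_jx_j^2v_j^*
\]
therefore satisfy $\|y\|\le k$ and $q_\eta(y^*y-d)\le k^4/n$.

In case (a) take all $\sigma_j=1$. Here $\|d\|\le1$. The vector $\mu=k^{-1/2}\sum_jv_j\xi x_j$ has norm at most $1$, since its summands are orthogonal. For $a\in N$ we have $\|a\mu\|^2\le\sum_j\|av_j\xi\|^2$, so $\omega_\mu\le\varphi_0$. Moreover
\[
\omega_\mu(y^*y)^{1/2}\ge\ip{y\mu}{\xi}=k^{-1/2}\sum_jq_\xi(x_j)\ge c_0\sqrt k .
\]
This can be done for every $n$. So Lemma~\ref{ineq} gives $c_0^2k\le9C^2$, a contradiction.

In case (b) we have $\|d\|\le k$ and $q_\xi(x_j)=\varphi(x_j^2)$. So $b=\sum_j|x_j|$ satisfies $0\le b\le k$ and $\varphi(b)\ge c_0k$. Split $e$ into orthogonal projections $e_\sigma\in eNe$, indexed by $\sigma\in\{-1,1\}^k$, such that $\sigma_jx_je_\sigma=|x_j|e_\sigma$ for all $j$. Those with $\varphi(e_\sigma)<2^{-k-1}c_0$ contribute at most $c_0k/2$ to $\varphi(b)$. Hence there is $\sigma$ with
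\[
\varphi(e_\sigma)\ge2^{-k-1}c_0,\qquad\varphi(be_\sigma)\ge\tfrac12c_0k\,\varphi(e_\sigma).
\]
Use these signs in $y$. The state $\rho=\varphi(e_\sigma\,\cdot\,e_\sigma)/\varphi(e_\sigma)$ satisfies $\rho\le\varphi_0$ and
\[
\rho(y^*y)\ge\rho(y)^2=\rho(b)^2\ge c_0^2k^2/4 .
\]
Now Lemma~\ref{ineq} gives $c_0^2k^2/4\le9C^2k$, again a contradiction.

(iv)$\Rightarrow$(iii). Let $\Psi$ be a core expectation. We may assume that $\varphi$ is a state. For $\rho\in[0,\varphi]$ put $p_\rho=1_{(1,\infty)}(h_\rho)$ and $\tilde\rho=\Tr(p_\rho\,\cdot\,)$. By \eqref{HS}, $\tilde\rho$ is a normal positive extension of $\rho$ to $c(N)$, and $\Tr(p_\rho)\le1$. Put $b=2h_\varphi(1+h_\varphi)^{-1}$. Operator monotonicity and \eqref{HS} give
\[
p_\rho\le2h_\rho(1+h_\rho)^{-1}\le b,\qquad\Tr(b^2)=\int_0^\infty\frac{4t^2}{(1+t)^2}\,\frac{dt}{t^2}=4 .
\]
Let $x\in c(N)^1$. The support of $xp_\rho x^*$ has trace at most $1$. With $\|\cdot\|_2$ denoting the norm of $L^2(c(N),\Tr)$, it follows that
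\[
|\tilde\rho(x)|^2\le\Tr(xp_\rho x^*)\le\|xp_\rho x^*\|_2\le\|xbx^*\|_2\le\|xb\|_2 .
\]
So the state $\frac14\Tr(b\,\cdot\,b)$ controls $\{\tilde\rho:\rho\in[0,\varphi]\}$, and this set is relatively weakly compact. Its image $\{\tilde\rho\circ\Psi:\rho\in[0,\varphi]\}$ is the required lift.

(iii)$\Rightarrow$(ii). Let $K$ be a relatively weakly compact subset of the unit ball of $N_*$, controlled by $\varphi$. Take $R$ from Lemma~\ref{decomp}, applied in $N$ with $\varepsilon=1/2$, and let $P\subseteq M_*^+$ be a lift of $[0,R\varphi]$. Let $L$ consist of those $f\in M_*$ that are dominated by one of the seminorms
\[
x\mapsto\rho(x^*x)^{1/2},\qquad x\mapsto\rho(xx^*)^{1/2}\qquad(\rho\in P,\ \rho(1)\le1).
\]
The set $L$ lies in the unit ball, and a state controlling $P$ also controls $L$. By the Hahn--Banach theorem, the functionals $\omega_{\alpha,\beta}$ and $\omega_{\alpha',\beta'}$ of Lemma~\ref{decomp} have extensions to $M$ dominated by such seminorms. These extensions are automatically normal, so they lie in $L$. With $L_0=L+2L$ we therefore have
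\[
K\subseteq L_0|N+\tfrac12K_1,
\]
where $K_1$ is the intersection of $2(K-L_0|N)$ with the unit ball of $N_*$.

The set $K_1$ is relatively weakly compact, so the argument can be repeated. We obtain relatively weakly compact sets $L_n\subseteq M_*$, bounded by $3$, such that
\[
K\subseteq\Bigl(\sum_{n\ge0}2^{-n}L_n\Bigr)\Big|N .
\]
If $\psi_n$ controls $L_n$, then $\sum_n2^{-n-1}\psi_n$ controls $\sum_n2^{-n}L_n$. So this set is a lift of $K$.
\end{proof}

In the rest of this section we compare core expectations with conditional expectations.

\begin{cor}\label{semifinite}
A semifinite subalgebra $N$ is a Mackey subalgebra of $M$ if and only if there is a normal conditional expectation of $M$ onto $N$. If $N$ is not semifinite, this equivalence fails for $M=c(N)$.
\end{cor}
\begin{proof}
If $N$ is semifinite, then $c(N)=N\vt L^\infty(\R)$, and composing a core expectation with a slice map gives a normal conditional expectation. Every $N$ is a Mackey subalgebra of $c(N)$, since the identity map is a core expectation. But $c(N)$ is semifinite, and the range of a normal conditional expectation on a semifinite algebra is semifinite \cite{Tomiyama}.
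\end{proof}

\begin{exmp}\label{example}
Let $A\subseteq B(H)$ be an abelian von Neumann algebra without minimal projections, for instance $L^\infty[0,1]$ acting on $L^2[0,1]$. Then $A$ is not a Mackey subalgebra of $B(H)$, because there is no normal conditional expectation $E$ onto $A$. We recall the well-known reason. Let $p$ be the projection onto the span of a unit vector $\zeta$. For every finite partition $(e_i)$ of $1$ into projections of $A$,
\[
\|E(p)\|=\Bigl\|E\Bigl(\sum_ie_ipe_i\Bigr)\Bigr\|\le\max_i\|e_i\zeta\|^2 .
\]
So $E(p)=0$, and normality would give $E(1)=0$.
\end{exmp}

\begin{cor}\label{stable}
Let $Q$ be a factor of type $\mathrm{III}_1$ with separable predual. For an arbitrary inclusion $N\subseteq M$ the following conditions are equivalent:
\begin{enumerate}[{\rm(i)}]
\item there is a normal conditional expectation of $M$ onto $N$,
\item $N\vt P$ is a Mackey subalgebra of $M\vt P$ for every von Neumann algebra $P$,
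\item $N\vt Q$ is a Mackey subalgebra of $M\vt Q$.
\end{enumerate}
\end{cor}
\begin{proof}
Only (iii)$\Rightarrow$(i) needs proof. Theorem~\ref{main} gives a core expectation $\Psi\colon M\vt Q\to c(N\vt Q)$. The algebra $c(N)\vt c(Q)$ is a crossed product of $N\vt Q$ by $\R^2$, and $c(N\vt Q)$ is its subalgebra corresponding to the diagonal subgroup. This subalgebra is fixed pointwise by the automorphisms $\theta_s\otimes\theta_{-s}$.

For $m\in M$ the element $\Psi(m\otimes1)$ commutes with $1\otimes Q$. By the relative commutant theorem of Connes and Takesaki \cite[Chapter~II, Theorem~5.1]{CT}, $Q'\cap c(Q)=\C1$. Hence $\Psi(m\otimes1)=E(m)\otimes1$ with $E(m)\in c(N)$. The element $E(m)$ is fixed by $\theta$, so it lies in $N$. Thus $E$ is a normal conditional expectation.
\end{proof}

\begin{cor}\label{finite}
For a von Neumann algebra $M$ the following conditions are equivalent:
\begin{enumerate}[{\rm(i)}]
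\item $M$ is finite,
\item every von Neumann subalgebra of $M$ is a Mackey subalgebra,
\item every abelian von Neumann subalgebra of $M$ is a Mackey subalgebra.
\end{enumerate}
\end{cor}
\begin{proof}
(i)$\Rightarrow$(ii). Let $z$ be a nonzero central projection of $N$. Take a normal tracial state on $zMz$. Its support $w$ is central in $zMz$, and there is a trace preserving conditional expectation $E\colon wMw\to Nw$. Identify $Nw$ with a direct summand of $Nz$. Then $m\mapsto E(wm)$ is a nonzero core map for $Nz\subseteq zMz$. By Lemma~\ref{patch} there is a core expectation, and Theorem~\ref{main} applies.

The implication (ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). If $M$ is not finite, some corner $eMe$ contains a unital copy of $B(L^2[0,1])$. A normal conditional expectation of $M$ onto $A=L^\infty[0,1]+\C(1-e)$ would restrict to one of $B(L^2[0,1])$ onto $L^\infty[0,1]$. By Example~\ref{example} and Corollary~\ref{semifinite}, $A$ is not a Mackey subalgebra.
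\end{proof}

\begin{cor}\label{atomic}
For a von Neumann algebra $N\subseteq B(H)$ the following conditions are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $N$ is atomic, that is, a direct sum of type {\rm I} factors,
\item $N$ is a Mackey subalgebra of every von Neumann algebra containing it,
\item $N$ is a Mackey subalgebra of $B(H)$.
\end{enumerate}
\end{cor}
\begin{proof}
(i)$\Rightarrow$(ii). For each minimal central projection $z$ of $N$, the type I factor $Nz$ is a tensor factor of $zMz$. The sum of the corresponding slice maps is a normal conditional expectation of $M$ onto $N$.

The implication (ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). Otherwise $N$ has a nonzero $\sigma$-finite corner $eNe$ without minimal projections. Such an algebra has a faithful normal state whose centralizer has no minimal projections \cite[Lemma~2.1]{HU}. Let $A_0$ be a maximal abelian subalgebra of this centralizer. Then $A=A_0+\C(1-e)$ is the range of a normal conditional expectation on $N$. So $A$ is a Mackey subalgebra of $N$, and hence of $B(H)$. Corollary~\ref{semifinite} now yields a normal conditional expectation of $B(eH)$ onto $A_0$, contrary to Example~\ref{example}.
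\end{proof}

\begin{rem}
The order topology behaves differently. When $M$ is $\sigma$-finite, a subset of the self-adjoint part $M_{sa}$ is closed in the order topology if and only if its intersection with every ball $rM^1$ is $\sigma$-strongly closed \cite[Sections~2.2 and~4]{CHW}. So in this case the order topology of $M_{sa}$ always induces that of $N_{sa}$, whereas the mixed topology of \cite[Theorem~4.1]{CHW} passes to $N$ only in the presence of a core expectation.
\end{rem}

\section{The ultrapowers of $N$ and $M$}

In this section $M$ is $\sigma$-finite and $\cU$ is a free ultrafilter on $\N$. All limits of sequences are taken along $\cU$. Let $\cI(M)$ be the algebra of bounded sequences in $M$ that converge to $0$ in the $\sigma$-strong$^*$ topology. Let $\cM(M)$ consist of the bounded sequences that multiply $\cI(M)$ into itself on both sides. The Ocneanu ultrapower is $M^{\cU}=\cM(M)/\cI(M)$ \cite{Ocneanu}. A sequence in $N$ belongs to $\cI(N)$ if and only if it belongs to $\cI(M)$. So the identity map on representing sequences defines an embedding $N^{\cU}\subseteq M^{\cU}$ exactly when $\cM(N)\subseteq\cM(M)$.

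We use two results of Ando and Haagerup \cite[Section~3]{AH}, valid for every $\sigma$-finite algebra.
\begin{enumerate}[(U1)]
\item Every bounded sequence in $M$ is of the form $(y_n+l_n+r_n)$, where $(y_n)\in\cM(M)$ and the bounded sequences $(l_n)$ and $(r_n^*)$ converge $\sigma$-strongly to $0$.
\item Let $\eta=\xi_\psi$ for a faithful normal state $\psi$. For $(y_n)\in\cM(M)$ and $\varepsilon>0$ there is a bounded sequence $(b_n)$ in $M$ with $\lim\|y_n\eta-\eta b_n\|\le\varepsilon$.
\end{enumerate}
The second statement holds because the closure of $\{(y_n\eta):(y_n)\in\cM(M)\}$ in the ultrapower of $L^2(M)$ is the standard form of $M^{\cU}$, and is invariant under the ultrapower of $J$.

The inclusion $\cM(N)\subseteq\cM(c(N))$, on which the easier half of the next theorem rests, is known from the work on ultrapowers of crossed products (see \cite{AH,Tomatsu}). We include a short argument for that half as well.

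\begin{thm}\label{ultra}
For a von Neumann subalgebra $N$ of a $\sigma$-finite von Neumann algebra $M$ the following conditions are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $\cM(N)\subseteq\cM(M)$,
\item there is a faithful core expectation $M\to c(N)$.
\end{enumerate}
When $N$ is semifinite, they hold if and only if there is a faithful normal conditional expectation of $M$ onto $N$.
\end{thm}
\begin{proof}
Fix faithful normal states $\varphi$ on $N$ and $\psi$ on $M$, and put $\xi=\xi_\varphi$ and $\eta=\xi_\psi$.

(i)$\Rightarrow$(ii). We first show that there is a nonzero core map. If not, Theorem~\ref{bounded} gives $x_n\in N^1$ with $q_\xi(x_n)\ge c_0$ and $q_\eta(x_n)\to0$. Write $x_n=y_n+l_n+r_n$ according to (U1), applied in $N$. By \eqref{q1}, both $q_\xi$ and $q_\eta$ tend to $0$ on $(l_n)$ and $(r_n)$. So $\lim q_\xi(y_n)\ge c_0$ and $q_\eta(y_n)\to0$. By (i) we may apply (U2) in $M$ to $(y_n)$. This gives
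\[
\|y_n\eta\|^2\le q_\eta(y_n)^{1/2}\|b_n\|+\|y_n\eta\|\,\|y_n\eta-\eta b_n\|,
\]
whence $\lim\|y_n\eta\|\le\varepsilon$ for every $\varepsilon>0$. Thus $y_n\to0$ $\sigma$-strongly. By \eqref{q1} we get $q_\xi(y_n)\to0$, a contradiction.

Let $f$ be a nonzero projection in $N'\cap M$. Then $x\mapsto xf$ identifies a direct summand $Nz$ of $N$ with $Nf$. Since $\cM(Nz)\subseteq\cM(N)$, the inclusion $Nf\subseteq fMf$ also satisfies (i). So it has a nonzero core map $\Psi_0$, with values in $c(Nf)=z\,c(N)$. Then $m\mapsto\Psi_0(fmf)$ is a core map for $N\subseteq M$ that does not vanish at $f$. In particular, taking $f$ central in $N$, we see from Lemma~\ref{patch} that there is a core expectation $\Phi$.

The support of a core map lies in $N'\cap M$, by bimodularity. By the preceding paragraph the supports of all core maps have supremum $1$. As $M$ is $\sigma$-finite, there are contractive core maps $\Psi_1,\Psi_2,\dots$ whose supports already have supremum $1$. Then $\Psi=\sum_{j\ge1}2^{-j}\Psi_j$ is faithful. With $d=(1-\Psi(1))^{1/2}$, the map $\Psi+d\Phi(\cdot)d$ is a faithful core expectation.

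(ii)$\Rightarrow$(i). Realize $L^2(N)$ as a space of $\Tr$-measurable operators affiliated with $c(N)$, as in \cite{HaagerupLp}. Then $\xi=h_\varphi^{1/2}$, and the norm topology of $L^2(N)$ is the topology of convergence in measure. The projections $e_t=1_{(t,\infty)}(\xi)$ have finite trace and increase to $1$ as $t\downarrow0$. So a bounded sequence $(y_n)$ in $c(N)$ converges $\sigma$-strongly to $0$ if and only if $y_ne_t\to0$ in measure for all $t>0$. As $\|(1-e_t)\xi\|\le t$ and $\xi^{-1}e_t$ is bounded, this happens if and only if $y_n\xi\to0$ in measure.

Let $\Psi$ be a faithful core expectation, $(x_n)\in\cM(N)$ and $(m_n)\in\cI(M)$. Both algebras are self-adjoint, so it suffices to prove that $m_nx_n\to0$ $\sigma$-strongly. The sequence $y_n=\Psi(m_n^*m_n)^{1/2}$ converges $\sigma$-strongly to $0$. Given $\varepsilon>0$, apply (U2) in $N$ to $(x_n)$ and write
\[
y_nx_n\xi=(y_n\xi)b_n+y_n(x_n\xi-\xi b_n).
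\]
The first term tends to $0$ in measure. If $\varepsilon$ is small enough, the second lies, along $\cU$, in any prescribed neighbourhood of $0$ for the measure topology. Hence $y_nx_n\to0$ $\sigma$-strongly. Since
\[
\Psi(x_n^*m_n^*m_nx_n)=(y_nx_n)^*(y_nx_n),
\]
the weak$^*$ limit $m\ge0$ of $(x_n^*m_n^*m_nx_n)$ satisfies $\Psi(m)=0$. Thus $m=0$, as required.

If $N$ is semifinite, a faithful core expectation composed with the slice map of a faithful normal state on $L^\infty(\R)$ is a faithful normal conditional expectation. This proves the last assertion.
\end{proof}

In particular, condition (i) of Theorem~\ref{ultra} does not depend on the ultrafilter, and by Theorem~\ref{main} it implies that $N$ is a Mackey subalgebra of $M$.

\end{document}
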